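\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\et}{\emph{et al.}}

\begin{document}
\title{Short Proofs for Transition Waste Optimization\\
in Coded Elastic Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{coded elastic computing}, tasks are redistributed whenever a
machine joins or leaves, and the \emph{transition waste} counts the
reassignments beyond those forced by the change of load. Dau \et{} proved
two principal theorems about this quantity. We give a short,
self-contained proof of each. The first theorem identifies the best shift
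of a cyclic task allocation, among shifts obeying a divisibility condition,
through an analysis of 28 sub-cases. We replace this analysis by one
inequality for a pair of machines. The inequality holds for \emph{every}
shift, which confirms their conjecture that the condition is unnecessary.
The second theorem obtains from finite geometry a range of machine counts
with \emph{zero} waste. We recover exactly that range by swapping two tasks
at a time, with no use of Hall's theorem. Finally, we determine the numbers
of tasks for which zero waste is possible all the way down to the minimum
number of machines.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A large computation that is spread over many machines can be held up by the
slowest of them. \emph{Coded distributed computing}~\cite{Lee} guards
against such stragglers by giving coded pieces of each task to several
machines, not all of which need to answer. On cheap, preemptible cloud
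instances there is a further difficulty: machines may disappear or arrive
while the job is running.

Yang \et~\cite{Yang} handled this \emph{elastic} setting with a cyclic
allocation. The $F$ tasks lie on a circle, and each of the $N$ machines
works on an arc, so that every task is covered $L$ times. Dau, Gabrys,
Huang, Feng, Luu, Alzahrani, and Tari~\cite{Dau} observed that redrawing the
arcs after a change of $N$ moves many tasks needlessly. They named the
excess the \emph{transition waste} and studied two questions.
\begin{itemize}
\item \emph{Optimal shift}: by how much should the new arcs be rotated?
Theorems~3--5 of~\cite{Dau} give a shift, compute its waste, and prove it
optimal among the multiples of $F/(N(N+1))$ for an arrival and of
$F/(N(N-1))$ for a departure. The proof derives a formula for the waste of
an arbitrary shift and minimizes it in 28 sub-cases. Optimality among all
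shifts is conjectured there.
\item \emph{Zero waste}: if task sets need not be arcs, over what range of
$N$ can waste be avoided? Theorem~7 of~\cite{Dau} obtains such a range from
a symmetric configuration. Its proof passes through matchings in a
transition graph, Hall's marriage theorem, and a criterion on the
intersections of all subfamilies of task sets.
\end{itemize}
Subsequent work treats heterogeneous machines~\cite{Woolsey} and
hierarchical codes~\cite{Kiani}. We are not aware of any other proof of
either result.

\begin{figure}[htb]
\centering
\footnotesize
\tabcolsep=0.1cm
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Machine & 1 & 2 & 3 & 4 & 5\\ \hline
Old arc & $0\to11$ & $6\to17$ & $12\to23$ & $18\to29$ & $24\to5$\\ \hline
New arc & $3\to12$ & $8\to17$ & $13\to22$ & $18\to27$ & $23\to2$\\ \hline
Rotated & $3\to12$ & $2\to11$ & $1\to10$ & $0\to9$ & $29\to8$\\ \hline
\end{tabular}
\caption{A sixth machine joins, with $L=2$, $F=30$, and shift $3$. Here
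$a\to b$ is the arc from $a$ to $b$ modulo $30$. The last row shows each new
arc after the rotation that takes the old arc to $0\to11$.}
\label{fig:toy}
\end{figure}

The toy example in Fig.~\ref{fig:toy} contains the idea of our answer to
the first question. Rotate the two arcs of each machine so that its old arc
becomes $\{0,\ldots,11\}$. Whatever shift is used, the new arcs of
Machines~1 and~5 then have 10 tasks each and are offset by 4. Together they
cover 14 tasks, so at least two lie outside the old arc. Each such task
contributes two units of waste, and therefore no shift wastes less than
four. The shift in the figure wastes exactly four.

The contributions of this paper are as follows.
\begin{itemize}
\item We prove Theorems~3--5 of~\cite{Dau} at once by \emph{pairing} the
machines from the outside in, as in the familiar proof that a median
minimizes a sum of distances (Theorems~\ref{thm:join},~\ref{thm:leave}).
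No formula for the waste of a general shift is needed, and the restriction
on the shift disappears.
\item We prove Theorem~7 of~\cite{Dau}, with the same hypotheses and the
same range (Theorem~\ref{thm:range}). We keep their initial allocation and
their ideas of bounding the growth of overlaps and of undoing departures.
The matching theory is replaced by a single \emph{swap}, an argument of the
kind used by Sauer and Spencer~\cite{SS} for graph packing.
\item As a supplement, on which the proofs above do not depend, we show
that $[L,M]$ is a zero-waste range if and only if every integer in it
divides $LF$ (Theorem~\ref{thm:full}). Reaching this range is an open
question in~\cite{Dau}. The closest earlier result is the data rebalancing
scheme of Krishnan, Lalitha, and Natarajan~\cite{KLN}. Read as a task
allocation, it already reaches this range when $M!/L!$ divides $F$. What we
add is the exact condition on $F$.
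\end{itemize}

Section~\ref{sec:pre} recalls the model. Section~\ref{sec:cyclic} treats
shifted cyclic schemes, Section~\ref{sec:zero} treats zero-waste schemes,
and Section~\ref{sec:con} concludes.

\section{Preliminaries}
\label{sec:pre}

All the numbered definitions in this paper follow~\cite{Dau}. We write $m$
and $M$ for their $N_{\mathsf{min}}$ and $N_{\mathsf{max}}$.

\subsection{Elastic Task Allocation}

Let $L$ and $F$ be positive integers, and label the tasks by $\bbZ_F$. We
write $[a,b]=\{a,a+1,\ldots,b\}$ and $[N]=[1,N]$. Sets of tasks are always
read modulo $F$.

\begin{definition}[Task allocation]
An $(N,L,F)$ task allocation scheme (TAS) is a list $(S^N_1,\ldots,S^N_N)$
of subsets of $\bbZ_F$, each of size $LF/N$, that covers every task exactly
$L$ times. An elastic scheme consists of an initial TAS and a rule that
produces the next TAS from the current one whenever one machine joins or a
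specified machine leaves.
\end{definition}

We say that Machine $n$ \emph{holds} the tasks in $S^N_n$.

\subsection{Transition Waste}

\begin{definition}[Transition waste]
A transition from $N$ to $N'=N\pm1$ machines has waste
\[
W=\sum_n\Big(|S^N_n\sd S^{N'}_n|-\Big|\frac{LF}{N}-\frac{LF}{N'}\Big|\Big),
\]
where $n$ runs over the machines present both before and after it, and
$S^N_n$ and $S^{N'}_n$ are the two task sets of the same machine.
\end{definition}

A transition and its reverse thus have the same waste. Since
$|A\sd B|-(|A|-|B|)=2|B\setminus A|$, the waste between $N$ and $N+1$
machines, in either direction, is
\begin{equation}
\label{eq:waste}
W=2\sum_n|S^{N+1}_n\setminus S^N_n|.
\end{equation}
In particular, a departure has zero waste exactly when each remaining
machine keeps all of its tasks.

\section{Shifted Cyclic Schemes with Minimum Transition Waste}
\label{sec:cyclic}

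We first find the optimal shift for an arrival, and then obtain the one for
a departure by reversing the transition.

\begin{definition}[Shifted cyclic allocation]
Let $N$ divide $F$. For $\delta\in\bbZ_F$, the $\delta$-shifted cyclic
$(N,L,F)$-TAS consists of the arcs
\[
S^N_n=\delta+(n-1)\frac FN+\Big[0,\frac{LF}{N}-1\Big],\qquad n\in[N].
\]
\end{definition}

As in~\cite{Dau}, a newcomer takes the last arc, and after a departure the
remaining machines take the new arcs in the order of their indices.

\subsection{Optimal Shift When One Machine Joins}

\begin{theorem}
\label{thm:join}
Let $N\ge L$, and let $d=\frac{F}{N(N+1)}$ be an integer. For all
$\delta',\delta\in\bbZ_F$, the transition from the $\delta'$-shifted cyclic
$(N,L,F)$-TAS to the $\delta$-shifted cyclic $(N+1,L,F)$-TAS has waste
\[
W\ge\Big\lfloor\frac{(N-L)^2}{2}\Big\rfloor d.
\]
Equality holds when $\delta=\delta'+\lfloor\frac{N+L-1}{2}\rfloor d$.
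\end{theorem}

\begin{proof}
Put $K=N-L$ and $h=\lfloor K/2\rfloor$, so that the claimed bound is
$2h(K-h)d$. Let
\[
A=[0,L(N+1)d-1],\qquad B=[0,LNd-1].
\]
The rotation that takes $S^N_n$ to $A$ takes $S^{N+1}_n$ to $B_n=B+x_n$,
where $x_n=\delta-\delta'-(n-1)d$. By~\eqref{eq:waste},
\[
W=2\sum_{n=1}^N|B_n\setminus A|.
\]

\emph{Lower bound.} Pair each Machine $n\le h$ with Machine $n'=N+1-n$.
The arcs $B_n$ and $B_{n'}$ are offset by $t=(N+1-2n)d$. As $0<t<Nd$, we
have $t\le|B|$ and $|B|+t\le F$. Their union is therefore an arc of $|B|+t$
tasks, while $|A|=|B|+Ld$. Hence
\[
|B_n\setminus A|+|B_{n'}\setminus A|\ge t-Ld=(K+1-2n)d.
\]
The $h$ pairs are disjoint, so
\[
W\ge2d\sum_{n=1}^h(K+1-2n)=2h(K-h)d.
\]

\emph{Equality.} We have $B+x\subseteq A$ for $0\le x\le Ld$, and moving an
arc by one step brings in one new task. Thus $|(B+x)\setminus A|$ is at most
the distance from the integer $x$ to $[0,Ld]$. The stated shift is
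$\delta-\delta'=(N-1-h)d$, for which $x_n/d$ runs through the integers from
$-h$ to $L+(K-h-1)$. Consequently
\[
W\le2d\bigg(\binom{h+1}{2}+\binom{K-h}{2}\bigg)=2h(K-h)d,
\]
where the last step uses $K-h\in\{h,h+1\}$.
\end{proof}

\subsection{Optimal Shift When One Machine Leaves}

\begin{theorem}
\label{thm:leave}
Let $N>L$, let $d=\frac{F}{N(N-1)}$ be an integer, and suppose that
Machine $n^*$ leaves. For all $\delta',\delta\in\bbZ_F$, the transition from
the $\delta'$-shifted cyclic $(N,L,F)$-TAS to the $\delta$-shifted cyclic
$(N-1,L,F)$-TAS has waste
\[
W\ge\Big\lfloor\frac{(N-L-1)^2}{2}\Big\rfloor d.
\]
Equality holds when
$\delta=\delta'+\big(N-n^*-\lfloor\frac{N+L-2}{2}\rfloor\big)d$.
\end{theorem}

\begin{proof}
Renumber the machines cyclically so that Machine $n^*$ comes last. The old
TAS now has shift $\delta'+n^*F/N$, and the new one has shift
$\delta+(n^*-1)F/(N-1)$. The first shift minus the second is
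$\delta'-\delta+(N-n^*)d$. Apply Theorem~\ref{thm:join} to the reverse
transition, with $N-1$ in place of $N$. It gives the bound, with equality
when this difference is $\lfloor\frac{N+L-2}{2}\rfloor d$.
\end{proof}

Separating odd and even $N-L$ turns the two minima into the formulas
of~\cite[Thms.~3 and~4]{Dau}. The lower bounds contain
\cite[Thm.~5]{Dau}, which is the case where $d$ divides $\delta-\delta'$.

\section{Elastic Task Allocation with Zero Waste}
\label{sec:zero}

We now allow arbitrary task sets. We begin with a single departure and then
turn to sequences of arrivals and departures.

\subsection{A Zero-Waste Departure by Swapping}

The next lemma says that a machine can leave without waste if every other
machine lacks enough of its tasks.

\begin{lemma}
\label{lem:swap}
Consider an $(N,L,F)$-TAS, where $N>L$ and $N-1$ divides $LF$, and put
$\Delta_N=\frac{LF}{N-1}-\frac{LF}{N}$. If
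\[
|S^N_v\setminus S^N_u|\ge(L-1)\Delta_N\quad\text{for every }u\ne v,
\]
then there is a zero-waste transition when Machine $v$ leaves.
\end{lemma}

\begin{proof}
Deal the $(N-1)\Delta_N$ tasks of Machine $v$ to the other machines,
$\Delta_N$ to each. Call a task a \emph{clash} if it is dealt to a machine
that already holds it, and choose a deal with the fewest clashes.

Suppose that $f$ is a clash, dealt to Machine $u$. The $L-1$ remaining
holders of $f$ are dealt $(L-1)\Delta_N$ tasks in all, and one of these,
namely $f$, is not in $S^N_v\setminus S^N_u$. So some
$g\in S^N_v\setminus S^N_u$ is dealt to a machine that does not hold $f$.
After swapping the recipients of $f$ and $g$, neither is a clash, which
contradicts minimality. Thus the deal has no clashes, and adding the dealt
tasks to the existing sets gives the required $(N-1,L,F)$-TAS.
\end{proof}

The proof is also an algorithm: any deal can be repaired by at most $LF/N$
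swaps.

\subsection{A Zero-Waste Range from a Configuration}

\begin{definition}[Zero-waste range]
Let $L\le m\le M\le F$. The interval $[m,M]$ is an $(L,F)$-zero-waste range
if, for each $N_0\in[m,M]$, some elastic scheme starting with $N_0$ machines
has zero waste along every sequence of arrivals and departures that keeps
the number of machines in $[m,M]$.
\end{definition}

As noted in~\cite[Lemma~7]{Dau}, only departures need attention.

\begin{lemma}
\label{lem:undo}
Let $L\le m\le M\le F$. Suppose that, starting from some $(M,L,F)$-TAS, a
rule serves every sequence of at most $M-m$ departures with zero waste. Then
$[m,M]$ is an $(L,F)$-zero-waste range.
\end{lemma}

\begin{proof}
Call a TAS \emph{reachable} if, up to renaming machines, it results from
such a sequence. Start from a reachable TAS with $N_0$ machines. Serve a
departure by the rule. Serve an arrival by undoing a departure that leads
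from a reachable TAS to the current one, with the newcomer in the place of
the machine that left. Either step has zero waste and ends in a reachable
TAS.
\end{proof}

\begin{definition}[Configuration]
An $(M,L)$-configuration has $M$ points and $M$ lines, with $L$ points on
each line and $L$ lines through each point, such that any two lines share at
most one point.
\end{definition}

We can now prove~\cite[Thm.~7]{Dau}.

\begin{theorem}
\label{thm:range}
Suppose that an $(M,L)$-configuration exists, where $L\ge1$ and $M\ge2$. Let
\begin{align*}
D&=LM(LM+8L^2-16L+6)+(2L-1)^2,\\
R&=1+\bigg\lfloor\frac{3LM-2M-2L+1-\sqrt D}{4L-2}\bigg\rfloor,
\end{align*}
and let $F$ be divisible by every integer in $[M-R,M]$. Then there is an
$(M,L,F)$-TAS in which any two machines share at most $F/M$ tasks, and
$[M-R,M]$ is an $(L,F)$-zero-waste range.
\end{theorem}

\begin{proof}
We first unpack the formula for $R$. The quadratic
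\[
q(x)=(2L-1)x(x-1)-LM(x+L-2)
\]
has discriminant $D$, and $R=1+\lfloor M-\rho\rfloor$, where $\rho$ is its
larger root. Hence $q(N)\ge0$ for every integer $N>M-R$. Moreover,
$L<\rho\le M$, so that $L\le M-R<M$. Indeed, if $L=1$ then
$q(x)=(x-1)(x-M)$. If $L\ge2$, then $M>L$ because two lines cannot both
contain all points, and
\begin{align*}
q(L)&=L(L-1)(2L-1-2M)<0,\\
q(M)&=M(L-1)(M-L-1)\ge0.
\end{align*}

Place $F/M$ tasks at each point of the configuration, and give Machine $n$
the tasks on the $n$th line. This is an $(M,L,F)$-TAS in which two machines
share at most $F/M$ tasks.

Suppose that $N>M-R$ machines remain after some zero-waste departures, and
let $u\ne v$ be two of them. At the start, Machine $v$ held at least
$(L-1)F/M$ tasks that Machine $u$ did not. Since then $v$ has lost nothing,
and $u$ has gained $LF/N-LF/M$ tasks. Therefore
\begin{align*}
|S^N_v\setminus S^N_u|&\ge\frac{(2L-1)F}{M}-\frac{LF}{N}\\
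&=(L-1)\Delta_N+\frac{F\,q(N)}{MN(N-1)}\ge(L-1)\Delta_N.
\end{align*}
By Lemma~\ref{lem:swap}, any machine can leave next with zero waste.
Lemma~\ref{lem:undo} finishes the proof.
\end{proof}

For the Fano plane, $L=3$ and $M=7$. Here $q(5)<0\le q(6)$, and the range is
$[5,7]$.

\subsection{Zero Waste Down to $L$ Machines}

A TAS with $N$ machines exists only if $N$ divides $LF$. For ranges that
begin at $L$, this turns out to be the only obstruction. We use a symmetric
placement that departures preserve, as in~\cite{KLN}, together with Nair's
integral argument for least common multiples~\cite{Nair}.

We also round a fractional solution, in the manner of
Baranyai~\cite{Baranyai}. This uses the integrality theorem for network
flows~\cite{AMO} in the following form: if nonnegative real weights on the
edges of a bipartite graph have an integer sum at every vertex, then some
nonnegative integer weights have the same sums.

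\begin{theorem}
\label{thm:full}
Let $1\le L<M$. Then $[L,M]$ is an $(L,F)$-zero-waste range if and only if
every $N\in[L,M]$ divides $LF$.
\end{theorem}

\begin{proof}
Necessity was noted above. Conversely, for $N\in[L,M]$ the number
\begin{align*}
c_N=\frac{F}{\binom NL}&=LF\int_0^1x^{L-1}(1-x)^{N-L}\,dx\\
&=\sum_{j=0}^{N-L}(-1)^j\binom{N-L}{j}\frac{LF}{L+j}
\end{align*}
is an integer. In particular, $F\ge\binom ML\ge M$. Call an allocation to
$N$ machines \emph{uniform} if each $L$-set of machines is the set of
holders of exactly $c_N$ tasks. Such an allocation exists, and by symmetry
it is a TAS. By Lemma~\ref{lem:undo}, it suffices to pass with zero waste
from a uniform TAS with $N>L$ machines to a uniform TAS when any Machine $v$
leaves.

Each $(L-1)$-set $P$ of remaining machines has a supply of $c_N$ tasks,
those held by $P\cup\{v\}$, that need one more holder. Such a task may be
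sent to any $L$-set $Q\supset P$ of remaining machines, by giving it to the
machine in $Q\setminus P$. Each $Q$ must receive
\[
c_{N-1}-c_N=\frac{Lc_N}{N-L}
\]
tasks. Every $P$ lies in $N-L$ sets $Q$, and every $Q$ contains $L$ sets
$P$. So the weight $c_N/(N-L)$ on each inclusion $P\subset Q$ meets all
supplies and demands exactly. These are integers, and the integrality
theorem yields the desired transition.
\end{proof}

\begin{example}
Let $L=3$ and $M=7$. Theorem~\ref{thm:range} gives the range $[5,7]$ when
$210$ divides $F$. By Theorem~\ref{thm:full}, all of $[3,7]$ is a zero-waste
range exactly when $140$ divides $F$. The placement of~\cite{KLN} uses $840$
pieces for these parameters.
\end{example}

Theorem~\ref{thm:full} does not subsume Theorem~\ref{thm:range}, whose
divisibility hypothesis concerns a shorter interval.

\section{Conclusions}
\label{sec:con}

Each of the two principal theorems of Dau \et~\cite{Dau} follows from a
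count involving two machines. Two offset arcs cannot both fit into an arc
shorter than their union, and this determines the optimal cyclic shift among
all shifts. A machine that lacks enough of a departing machine's tasks can
always trade away a duplicate, and this gives the zero-waste range of a
configuration. For ranges that begin at $L$, integrality of the loads $LF/N$
is both necessary and sufficient for zero waste. We do not know whether the
same is true of every range $[m,M]$.

\end{document}
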